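\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\G}{\widetilde{\mathcal{G}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\title{\bf A short proof of the existence of the quantum group of\\ orientation preserving isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
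Bhowmick and Goswami proved that every $R$-twisted spectral triple of compact type has a universal quantum family of volume and orientation preserving isometries, and that this family is a compact quantum group. We prove their theorem in full generality by writing down generators and relations for the universal object. Only elementary facts about $C^*$-algebras and Hilbert modules are used.
\end{abstract}

\section{Introduction}

In noncommutative geometry \cite{con} a Riemannian spin manifold is replaced by a spectral triple $(\cla^\infty,\clh,D)$, and it is natural to look for its symmetries among the compact quantum groups of Woronowicz \cite{woro}. Universal quantum symmetry groups were first constructed for finite spaces by Wang \cite{wang}, and then for spectral triples with a suitable Laplacian by Goswami \cite{goswami}. Bhowmick and Goswami \cite{BG} gave a definition in terms of $D$ and a volume form $\tau_R$, and proved that the corresponding universal object $\widetilde{QISO^+_R}(D)$ always exists. This existence theorem is the main theorem of the thesis \cite[Subsection 3.2.2]{thesis}. An account of the theory built on it can be found in \cite{book}.

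The proof in \cite{thesis,BG} is indirect. Every faithful family of isometries is realized as a quotient of an infinite free product of universal unitary quantum groups, and the universal family is defined by intersecting all the ideals that occur. The difficulty is to show that the resulting unitary $U$ still conjugates $\cla^\infty$ into its bicommutant. This is treated as a condition of belonging to a weak closure, and is verified by approximating states.

Our starting point is that this condition is an equation:
\[
[\,U(a\ot 1)U^*,\ b\ot 1\,]=0\qquad\text{for all } a\in\cla^\infty,\ b\in(\cla^\infty)'.
\]
An equation can be imposed as a relation. The universal property and the faithfulness then hold by construction, and nothing has to be intersected or approximated. Two things remain to be checked. The product of a family with itself must be a family, which follows by reading the equation once as a statement about $a$ and once as a statement about $b$. The cancellation laws must hold, which follows from the computation of one weighted trace.

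Section 2 fixes the notation. Section 3 contains the definitions, the theorem and its proof. In Section 4 we compare the proof with earlier ones and say which ideas are taken from them.

\section{Preliminaries}

Tensor products of $C^*$-algebras are minimal. Homomorphisms between unital $C^*$-algebras are unital $*$-homomorphisms, and $C^*$-subalgebras contain the unit.

\subsection{Twisted spectral triples}

We fix an $R$-twisted spectral triple $(\cla^\infty,\clh,D)$ of compact type \cite{twisted,thesis}. Only the following part of the definition is needed:
\begin{itemize}
\item $\clh$ is a separable Hilbert space and $\cla^\infty$ is a unital $*$-subalgebra of $\clb(\clh)$;
\item $D$ is a self-adjoint operator on $\clh$ with compact resolvent;
\item $R$ is a positive, invertible, possibly unbounded operator commuting with $D$.
\end{itemize}
The eigenspaces of $D$ are finite dimensional, and $R$ restricts to a positive invertible operator on each of them. We can therefore fix an orthonormal basis $(e_i)$ of $\clh$ such that
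\[
De_i=\lambda_ie_i,\qquad Re_i=r_ie_i,\qquad r_i>0 .
\]
The finite sets $\{i:\lambda_i=\lambda\}$ will be called \emph{blocks}. Let $\cle_D$ be the linear span of the matrix units $E_{ij}=|e_i\rangle\langle e_j|$. The \emph{volume form} is the functional $\tau_R(x)=\mathrm{Tr}(Rx)$ on $\cle_D$, so that $\tau_R(E_{ij})=r_i\delta_{ij}$.

\subsection{Hilbert modules}

Let $\cls$ be a unital $C^*$-algebra. We identify $\clm(\clk(\clh)\ot\cls)$ with the algebra $\cll(\clh\ot\cls)$ of adjointable operators on the Hilbert module $\clh\ot\cls$; see \cite{lance}. Such an operator $X$ is determined by its \emph{entries} $X_{ij}=\langle e_i\ot1,X(e_j\ot1)\rangle\in\cls$, and
\begin{equation}\label{product}
(XY)_{ij}=\sum_kX_{ik}Y_{kj},
\end{equation}
with convergence in norm. A homomorphism $\pi:\cls\to\cls_1$ induces a homomorphism $\id\ot\pi$ from $\cll(\clh\ot\cls)$ to $\cll(\clh\ot\cls_1)$, which applies $\pi$ to each entry. Taking for $\pi$ the maps $s\mapsto s\ot1$ and $s\mapsto1\ot s$ into $\cls\ot\cls$ gives the operators $X_{(12)}$ and $X_{(13)}$. For a state $\phi$ on $\cls$, the \emph{slice} $X_\phi=(\id\ot\phi)(X)\in\clb(\clh)$ is the operator with matrix $(\phi(X_{ij}))$.

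\begin{lemma}\label{slices}
Let $X,Y\in\cll(\clh\ot\cls)$ and $b\in\clb(\clh)$.
\begin{itemize}
\item[\rm(a)] $X$ commutes with $b\ot1$ if and only if every slice of $X$ commutes with $b$.
\item[\rm(b)] If every slice of $X$ commutes with every slice of $Y$, then $X_{(13)}$ commutes with $Y_{(12)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{product}, $[X,b\ot1]_\phi=[X_\phi,b]$ and $[X_{(13)},Y_{(12)}]_{\phi\ot\psi}=[X_\psi,Y_\phi]$. States separate the points of $\cls$, and product states separate the points of the minimal tensor product $\cls\ot\cls$.
\end{proof}

\subsection{Compact quantum groups}

A \emph{compact quantum group} is a separable unital $C^*$-algebra $\cls$ with a coassociative homomorphism $\Delta:\cls\to\cls\ot\cls$ satisfying the \emph{cancellation laws}: each of $\Delta(\cls)(1\ot\cls)$ and $\Delta(\cls)(\cls\ot1)$ has dense linear span in $\cls\ot\cls$. A \emph{unitary representation} on $\clh$ is a unitary $U\in\cll(\clh\ot\cls)$ with $(\id\ot\Delta)(U)=U_{(12)}U_{(13)}$. We need nothing about compact quantum groups beyond these definitions.

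\section{The universal quantum family: definition and existence}

\subsection{The categories ${\bf Q}_R$ and ${\bf Q}'_R$}

For a unitary $U\in\cll(\clh\ot\cls)$ and $x\in\clb(\clh)$, put $\alpha_U(x)=U(x\ot1)U^*$. The following definition is that of \cite{thesis,BG}, where our $U$ is written $\widetilde U$.

\begin{dfn}\label{family}
A \emph{quantum family of volume and orientation preserving isometries}, or briefly a \emph{family}, is a pair $(\cls,U)$ consisting of a separable unital $C^*$-algebra $\cls$ and a unitary $U\in\cll(\clh\ot\cls)$ such that
\begin{itemize}
\item[(i)] $U_\phi$ commutes with $D$ for every state $\phi$ on $\cls$;
\item[(ii)] $\alpha_U(a)_\phi\in(\cla^\infty)''$ for every $a\in\cla^\infty$ and every state $\phi$ on $\cls$;
\item[(iii)] $(\tau_R\ot\id)(\alpha_U(x))=\tau_R(x)1$ for every $x\in\cle_D$.
\end{itemize}
Families form a category ${\bf Q}_R$, in which a morphism $(\cls,U)\to(\cls_1,U_1)$ is a homomorphism $\pi:\cls\to\cls_1$ with $(\id\ot\pi)(U)=U_1$.

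The objects of ${\bf Q}'_R$ are the triples $(\cls,\Delta,U)$ such that $(\cls,\Delta)$ is a compact quantum group, $U$ is a unitary representation of it, and $(\cls,U)$ is a family. The morphisms of ${\bf Q}'_R$ are the morphisms of families that intertwine the coproducts.
\end{dfn}

\subsection{Three preparatory lemmas}

We first turn Definition \ref{family} into a list of relations for the entries $u_{ij}$ of $U$. Consider the conditions
\begin{gather}
u_{ij}=0\quad\text{if }\lambda_i\ne\lambda_j,\qquad\quad
\sum_ku_{ki}^*u_{kj}=\delta_{ij}1=\sum_ku_{ik}u_{jk}^*,\label{R1}\\
\sum_kr_k\,u_{ki}u_{kj}^*=r_i\delta_{ij}1,\label{R2}\\
[\alpha_U(a),b\ot1]=0\qquad\text{for all }a\in\cla^\infty,\ b\in(\cla^\infty)'.\label{R3}
\end{gather}
The first part of \eqref{R1} makes all the sums finite. A matrix over $\cls$ satisfying \eqref{R1} is a direct sum of finite unitary matrices, one for each block, and so it is the matrix of a unitary in $\cll(\clh\ot\cls)$.

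\begin{lemma}\label{relations}
Let $\cls$ be a separable unital $C^*$-algebra and $U\in\cll(\clh\ot\cls)$ a unitary. Then $(\cls,U)$ is a family if and only if \eqref{R1}--\eqref{R3} hold.
\end{lemma}

\begin{proof}
A bounded operator commutes with $D$ exactly when it preserves each eigenspace of $D$. Thus (i) says that $\phi(u_{ij})=0$ for all states $\phi$ whenever $\lambda_i\neq\lambda_j$. Since $U$ is unitary, this is equivalent to \eqref{R1}. When it holds, $\alpha_U(E_{ij})$ is the finite sum $\sum_{k,l}E_{kl}\ot u_{ki}u_{lj}^*$, so (iii) is \eqref{R2}. Finally, (ii) is \eqref{R3} by Lemma \ref{slices}(a).
\end{proof}

The next lemma will give the coproduct.

\begin{lemma}\label{square}
If $(\cls,U)$ is a family, then so is $(\cls\ot\cls,V)$, where $V=U_{(12)}U_{(13)}$.
\end{lemma}

\begin{proof}
The unitary $V$ has entries $v_{ij}=\sum_lu_{il}\ot u_{lj}$, so it satisfies \eqref{R1}. Using \eqref{R2} for $U$ twice, we obtain it for $V$:
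\[
\sum_kr_k\,v_{ki}v_{kj}^*=\sum_{l,m}\Big(\sum_kr_k\,u_{kl}u_{km}^*\Big)\ot u_{li}u_{mj}^*
=1\ot\sum_lr_l\,u_{li}u_{lj}^*=r_i\delta_{ij}\,1\ot1 .
\]
For $a\in\cla^\infty$ and $b\in(\cla^\infty)'$, put
\[
X=U(a\ot1)U^*,\qquad Y=U^*(b\ot1)U .
\]
Relation \eqref{R3} says that $X$ commutes with $(\cla^\infty)'\ot1$. After conjugation by $U^*$, it also says that $Y$ commutes with $\cla^\infty\ot1$. Hence the slices of $X$ lie in $(\cla^\infty)''$ and those of $Y$ lie in $(\cla^\infty)'$, and Lemma \ref{slices}(b) gives
\[
[\alpha_V(a),b\ot1\ot1]=U_{(12)}\,[X_{(13)},Y_{(12)}]\,U_{(12)}^*=0 .\qedhere
\]
\end{proof}

The last lemma will give the cancellation laws.

\begin{lemma}\label{conjugate}
If a matrix $(u_{ij})$ over a unital $C^*$-algebra satisfies \eqref{R1} and \eqref{R2}, then the block diagonal matrix $w$ with entries $w_{ij}=(r_i/r_j)^{1/2}u_{ij}^*$ is unitary.
\end{lemma}

\begin{proof}
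Let all indices run over one block. Relation \eqref{R2} says that $w^*w=1$, so $p=1-ww^*$ is a projection. Since $\sum_iu_{ij}^*u_{ij}=1$ for each $j$,
\[
\sum_{i,k}r_i^{-1}p_{ki}^*p_{ki}=\sum_ir_i^{-1}p_{ii}
=\sum_ir_i^{-1}1-\sum_jr_j^{-1}\sum_iu_{ij}^*u_{ij}=0 .
\]
Every term on the left is positive, so $p=0$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}[Bhowmick and Goswami]\label{main}
Let $(\cla^\infty,\clh,D)$ be an $R$-twisted spectral triple of compact type.
\begin{itemize}
\item[\rm(1)] The category ${\bf Q}_R$ has an initial object $(\G,U_0)$.
\item[\rm(2)] $U_0$ is faithful: it lies in $\clm(\clk(\clh)\ot\cls_1)$ for no proper $C^*$-subalgebra $\cls_1$ of $\G$.
\item[\rm(3)] There is a coproduct $\Delta_0$ for which $(\G,\Delta_0)$ is a compact quantum group and $(\G,\Delta_0,U_0)$ is an initial object of ${\bf Q}'_R$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $\clc$ be the universal unital $C^*$-algebra generated by the entries of a matrix subject to \eqref{R1} and \eqref{R2}. It exists because these relations are polynomial and force each generator to have norm at most $1$. It is separable because there are countably many generators. Let $Z\in\cll(\clh\ot\clc)$ be the unitary given by the generating matrix, and let $\clj$ be the closed two-sided ideal of $\clc$ generated by the entries of the operators
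\begin{equation}\label{commutators}
[\alpha_Z(a),b\ot1],\qquad a\in\cla^\infty,\ b\in(\cla^\infty)'.
\end{equation}
Put $\G=\clc/\clj$, and let $U_0$ be the image of $Z$ in $\cll(\clh\ot\G)$. Then $U_0$ satisfies \eqref{R1}--\eqref{R3}, so $(\G,U_0)$ is a family. The entries of $U_0$ generate $\G$.

Let $(\cls,U)$ be any family. Since $U$ satisfies \eqref{R1} and \eqref{R2}, there is a homomorphism $\pi:\clc\to\cls$ with $(\id\ot\pi)(Z)=U$. Since $U$ satisfies \eqref{R3}, $\id\ot\pi$ annihilates the operators \eqref{commutators}, that is, $\pi$ annihilates their entries. So $\pi$ descends to a morphism $(\G,U_0)\to(\cls,U)$. This morphism is unique, as its values on the generators are prescribed. Applied to the family $(\mathbb C,1)$, this also shows that $\G\neq0$.

\medskip
(2) If $U_0\in\clm(\clk(\clh)\ot\cls_1)$, then $\cls_1$ contains the entries of $U_0$, so $\cls_1=\G$.

\medskip
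(3) Write $u=(u_{ij})$ for the matrix of $U_0$. By Lemma \ref{square} and (1), there is a homomorphism $\Delta_0:\G\to\G\ot\G$ with $(\id\ot\Delta_0)(U_0)=(U_0)_{(12)}(U_0)_{(13)}$, that is,
\[
\Delta_0(u_{ij})=\sum_ku_{ik}\ot u_{kj}.
\]
It is coassociative on the generators, hence everywhere.

To prove the cancellation laws, let $v$ be either $u$ or the matrix $w$ of Lemma \ref{conjugate}. In both cases $v$ is a block diagonal unitary with $\Delta_0(v_{ij})=\sum_kv_{ik}\ot v_{kj}$. Therefore
\begin{equation}\label{cancel}
v_{ij}\ot1=\sum_k\Delta_0(v_{ik})(1\ot v_{jk}^*),\qquad
1\ot v_{ij}=\sum_k(v_{ki}^*\ot1)\Delta_0(v_{kj}).
\end{equation}
Let $L$ be the closed linear span of $\Delta_0(\G)(1\ot\G)$. If $y\ot1\in L$, then $L(y\ot1)\subseteq L$, because
\[
\Delta_0(s)(1\ot t)(y\ot1)=\Delta_0(s)(y\ot1)(1\ot t)\in\Delta_0(s)\,L\,(1\ot t)\subseteq L .
\]
Hence the closed subspace $\{y:y\ot1\in L\}$ of $\G$ is an algebra. It contains $1$, and by \eqref{cancel} it contains all the $u_{ij}$ and $u_{ij}^*$, so it is all of $\G$. As $L(1\ot\G)\subseteq L$, we get $L=\G\ot\G$. In the same way, the second identity in \eqref{cancel} shows that $(\G\ot1)\Delta_0(\G)$ has dense span, and hence so does its adjoint $\Delta_0(\G)(\G\ot1)$. Thus $(\G,\Delta_0,U_0)$ is an object of ${\bf Q}'_R$.

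Finally, let $(\cls,\Delta,U)$ be an object of ${\bf Q}'_R$, and let $\pi:\G\to\cls$ be the unique morphism of families. Both $\Delta\circ\pi$ and $(\pi\ot\pi)\circ\Delta_0$ send $u_{ij}$ to $\sum_k\pi(u_{ik})\ot\pi(u_{kj})$. They are therefore equal, and $\pi$ is a morphism in ${\bf Q}'_R$.
\end{proof}

Initial objects are unique up to isomorphism, so $\G$ is the quantum group $\widetilde{QISO^+_R}(D)$ of \cite{thesis,BG}, and \eqref{R1}--\eqref{R3} is a presentation of it.

\begin{rmk}
For an even spectral triple with grading $\gamma$, a family is also required to commute with $\gamma\ot1$. This property passes from $U$ to $U_{(12)}U_{(13)}$. The even case of the theorem follows by adding the entries of $[Z,\gamma\ot1]$ to the generators of $\clj$.
\end{rmk}

\section{Comparison with earlier approaches}

\subsection{The approach of \cite{thesis,BG}}

Two ideas are taken from \cite{thesis,BG}, and go back to \cite{goswami}: the decomposition of $U$ along the eigenspaces, and the construction of the coproduct by applying the universal property to $U_{(12)}U_{(13)}$. The following parts of the proof in \cite{thesis} are no longer needed.
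\begin{enumerate}
\item The intersection of ideals, and the three analytic lemmas used to verify (ii) for it. These are a formula for the quotient norm by an intersection, a Hahn--Banach argument approximating the states of that quotient, and a strong convergence result for slices. Their place is taken by Lemma \ref{slices}(a).
\item The quantum groups $A_u(Q)$ of \cite{univ} and their universal property, the quantum group structure on an infinite free product \cite{free}, and quotients by Woronowicz $C^*$-ideals. We check the cancellation laws once, directly on $\G$.
\item The reduction to faithful families, and the separate argument for the faithfulness of $U_0$.
\end{enumerate}

The proof above also supplies two steps that are not written out in \cite{thesis}. The first is Lemma \ref{square}, which is asserted there without proof. The second is Lemma \ref{conjugate}. To map $A_u(Q)$ into the algebra of an arbitrary family one needs both $w^*w=1$ and $ww^*=1$, whereas preservation of the volume states only the first. For a representation of a compact quantum group, the second follows by means of the antipode. For families it is imposed as an additional axiom in \cite[Subsection 3.1]{gauge}; see Remark 3.3 there. Lemma \ref{conjugate} shows that it always holds.

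\subsection{Other related work}

Banica and Skalski \cite{BS} gave an algebraic existence proof for the quantum symmetry group of a $C^*$-algebra with an orthogonal filtration. They note that their method does not appear to suit quantum families. Thibault de Chanvalon \cite{chanvalon} extended their result to Hilbert modules. Both papers concern categories different from ${\bf Q}_R$, and both use a free product of the algebras $A_u(Q)$ and an intersection of ideals.

The plan of our proof is closest to the treatment of finite quantum spaces by Wang \cite{wang}, So{\l}tan \cite{soltan}, and Skalski and So{\l}tan \cite[Section 3]{SS}, where the universal object is defined by finitely many polynomial relations. Relation \eqref{R3} allows the same plan to be followed for an arbitrary spectral triple of compact type.

The individual tools are familiar. Lemma \ref{slices} is a standard property of slice maps. Lemma \ref{conjugate} adapts the usual proof that an isometry in an algebra with a faithful trace is unitary. The passage from \eqref{cancel} to the cancellation laws is the standard argument for compact matrix quantum groups; see \cite{remark,notes}.

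\end{document}
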